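\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\bQ{\mathbf{Q}}
\def\btau{\boldsymbol{\tau}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\1{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{\bf Finite population optimal stopping with local interactions\\ and its two-scale limit}
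\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the large population limit of the optimal stopping of $N$ diffusions whose drifts and rewards depend on their neighbors within a distance $\e_N\to0$, for every range down to the interparticle distance $N^{-1/d}$. The limit is in general not an optimal stopping problem on Wasserstein space. Under any strategy the running particles are in local equilibrium, whereas the stopped ones can be assembled, at no cost, into an arbitrary stationary pattern. This pattern is a second control, which acts on the subsequent dynamics. We characterize all possible limits and prove the convergence of the values and of the optimal strategies, without convexity or monotonicity. We also give a necessary and sufficient condition for $N$ Brownian particles to be stopped in a short time in $N$ prescribed small sets. For hard spheres, the limiting reward is determined by the optimal sphere packing density.
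\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 60K35, 60G55, 35R35.

\medskip
\noindent{\bf Keywords.} Mean field optimal stopping, local couplings, hydrodynamic limit, Skorokhod embedding, Stefan problem.

\section{Introduction}

Talbi, Touzi \& Zhang \cite{TTZ} proved that the optimal stopping problem for $N$ interacting diffusions converges to a mean field optimal stopping problem. In their model a stopped particle stays in place and keeps acting on the others, and all coefficients are continuous functions of the empirical measure. This continuity excludes congestion, competition for space, and any other interaction through the local density. The purpose of this paper is to solve the convergence problem for such interactions.

In the context of optimal stopping, the limit theory has been extended by He \cite{He} to non-Markovian dynamics with common noise, by Cardaliaguet, Jackson \& Souganidis \cite{CJS} to controlled particles which can be removed, and by Bayraktar, Ekren \& He \cite{BEH} to quantile cutoffs. In these works the particles interact through their macroscopic distribution, as they do in the sharp estimates of Munoz \cite{Munoz} for mean field control. Local couplings have been studied directly in the continuum. They appear in Bertucci's games of optimal stopping \cite{Bertucci}, and in the stopping problem with a density constraint from which Kim \& Kim \cite{KK} construct solutions of the melting and supercooled Stefan problems. We know of no derivation of such models from a finite population stopping problem.

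In the context of games with controlled drift, convergence to a local model was obtained by Cardaliaguet \cite{Card} for slowly vanishing ranges. Flandoli, Ghio \& Livieri \cite{FGL} and Djete \cite{Djete} consider moderate interactions in the sense of Oelschl\"ager \cite{Oel}, the latter under the condition $N\e_N^d\to\infty$. In these results the limit is found by replacing the mollified empirical measure with the density.

Our first main result shows that this substitution is incorrect for optimal stopping, and gives the correct limit whenever $N\e_N^d$ converges in $(0,\infty]$. A particle explores its microscopic neighborhood in a vanishing time, so that a negligible delay lets the planner choose where it stops relative to the others. We prove that this is exactly the freedom that the planner has. Roughly speaking,

$\bullet$ under any strategy, the running particles are locally Poisson, or locally uniform in the moderate regime, and independent of the stopped ones;

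$\bullet$ any stationary pattern of positions and stopping times can be built near each point, provided that its intensity does not exceed the macroscopic stopping distribution;

$\bullet$ the values converge to that of a problem whose controls are the stopping distribution and the field of patterns, and the optimal strategies accumulate on its maximizers.

\noindent If the coefficients do not depend locally on the stopped particles, the limit is the expected local mean field problem. If only the terminal reward does, it is replaced by the value of a static optimization problem, such as sphere packing. In general the distribution of the population is not a sufficient state variable, see Remark \ref{rem-memory}.

Our second main result determines how finely a population can be stopped. It is a Skorokhod embedding theorem for $N$ particles: $N$ small sets can be filled in an arbitrarily short time, up to $o(N)$ of them, if and only if they carry measures whose average converges in $H^{-1}$ to the initial density. For separated balls in dimension $d\ge3$ the critical radius is $N^{-1/(d-2)}$, the scale familiar from perforated domains \cite{CM}.

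We record the patterns by the tagged empirical field of Lebl\'e \& Serfaty \cite{LS}, and describe the macroscopic stopping by a Fokker--Planck equation with a sink, as in \cite{GKP,CJS}. Local equilibrium follows the one-block and two-block scheme of Guo, Papanicolaou \& Varadhan \cite{GPV}, with estimates that are uniform over all stopping times. The main difficulty is the converse, since an error in the pattern changes the drift, and hence the supply of particles from which the rest of the pattern is built. We open prescribed parking places at prescribed times and stop each particle at the first free one. This is a variant of internal diffusion limited aggregation \cite{LBG}, whose connection with the Stefan problem is due to Gravner \& Quastel \cite{GQ}. In the limit there is no running particle where a place is vacant, so the defects of the pattern do not affect the drift. The $H^{-1}$ method of Br\'ezis \cite{Brezis} then gives stability.

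We work on the torus with unit volatility. The results therefore do not cover the possibly degenerate volatilities of \cite{TTZ}, and we do not obtain a rate of convergence.

Sections \ref{sect-limit} and \ref{sect-N} define the limit problem and the $N$-player problem, and Section \ref{sect-main} states the results. Section \ref{sect-conv} identifies the limit points, and Section \ref{sect-real} shows that each candidate is reached. Section \ref{sect-further} contains the embedding theorem and the examples. Two technical lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notations.} Let $\T:=\R^d/\mathbb{Z}^d$, let $p_s$ be the heat kernel of $\frac12\Delta$ on $\T$, and $P_s\zeta:=p_s*\zeta$. We write $|\zeta|$ for the total variation norm of a measure, and identify absolutely continuous measures with their densities. The $L^p(\T)$ norm is $\|\cdot\|_p$, the space $H^{-1}$ is the dual of $H^1(\T)$, and $\|w\|_{-1}:=\|\nabla\Delta^{-1}w\|_2$ for $w$ with zero mean. Spaces of probability measures $\cP(\cdot)$ carry the weak topology, and $\cW_1$ is the Wasserstein distance.

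Let $\cM$ and $\cM_T$ be the spaces of nonnegative Radon measures on $\R^d$ and on $\R^d\times[0,T]$, with the vague topology. The time coordinate is called the mark. For any marked measure $\omega$ we set
$$\omega_t:=\omega(\cdot\times[0,t]).$$
Finally, $B_r\subset\R^d$ is the closed centered ball of radius $r$, and $\|\alpha\|_{(R)}$ is the supremum of $\la\alpha,\f\ra$ over the $1$-Lipschitz functions $\f$ supported in $B_R$.

\section{The two-scale optimal stopping problem}\label{sect-limit}

\subsection{Local coefficients}

Fix $T>0$ and $R\ge1$. A \emph{local function} is a bounded function $F(t,x,m,\alpha,\beta)$ on $[0,T]\times\T\times\cP(\T\times\{0,1\})\times\cM\times\cM$ which is Lipschitz continuous, under $\cW_1$ for $m$ and under $\|\cdot\|_{(R)}$ for $\alpha$ and $\beta$. As in \cite{TTZ}, $m$ is the joint distribution of the position and the survival indicator. The new arguments $\alpha$ and $\beta$ are the magnified configurations of the running and of the stopped particles around $x$.

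The following conditions are in force throughout.

\begin{assum}\label{assum}
{\rm (i)} The initial distribution has a bounded density $\rho^0$.

\noindent{\rm (ii)} The drift $b$, valued in $\R^d$, and the running reward $f$ are local functions.

\noindent{\rm (iii)} The terminal rewards $g:\T\times\cM\to\R$ and $G:\cP(\T)\to\R$ are bounded and continuous.

\noindent{\rm (iv)} The range $\e=\e_N$ tends to $0$, and $\kappa_N:=(N\e^d)^{-1}\to\kappa\in[0,\infty)$.
\end{assum}

Thus $\kappa=0$ is the moderate regime, while for $\kappa>0$ a typical particle has finitely many neighbors. For $r\ge0$, define the random measure
$$
\Pi_r:=r\,dy\quad\mbox{if }\kappa=0,\qquad \Pi_r:=\kappa\big(\delta_0+\mbox{Poisson process of intensity }r/\kappa\big)\quad\mbox{if }\kappa>0,
$$
and set $F^\kappa(t,x,m,r,\beta):=\E[F(t,x,m,\Pi_r,\beta)]$. By superposition of Poisson processes, $F^\kappa$ is Lipschitz continuous in $r$, uniformly in $\kappa$.

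A law on $\cM$ or $\cM_T$ is called \emph{$\kappa$-stationary} if it is invariant under the translations of $\R^d$ and, when $\kappa>0$, is carried by the measures $\omega$ such that $\omega/\kappa$ is integer valued. No ergodicity is required.

\subsection{Admissible states}

Let $\cZ$ be the Polish space of the triples
$$z=(n,\mu,\bQ)\in C([0,T],\cP(\T))\times\cP(\T\times[0,T])\times\cP(\T\times\cM_T)$$
such that $\ell_t:=n_t-\mu_t\ge0$ for all $t$. Here $n_t$ is the distribution of the whole population, $\mu$ is that of the stopping positions and times, and $\ell_t$ is the running part. Note that $\ell_T=0$. We write $m_t:=\ell_t\otimes\delta_1+\mu_t\otimes\delta_0$. Given a flow $m$, a function $\rho\ge0$ and a family $(Q_x)_{x\in\T}$ of laws on $\cM_T$, denote
$$
F[m,\rho,Q](t,x):=\int F^\kappa\big(t,x,m_t,\rho_t(x),\omega_t\big)\,Q_x(d\omega).
$$

\begin{defn}\label{defn-adm}
The set $\cA$ of admissible states consists of the $z\in\cZ$ such that:

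\noindent{\rm (a)} $\bQ(dx,d\omega)=dx\,Q_x(d\omega)$, where $Q_x$ is $\kappa$-stationary for a.e.\ $x$;

\noindent{\rm (b)} the intensity $\lambda(x,dt):=\int\omega([0,1)^d\times dt)\,Q_x(d\omega)$ satisfies $dx\,\lambda(x,dt)\le\mu(dx,dt)$;

\noindent{\rm (c)} $\ell_t=\rho_t\,dx$ for a bounded function $\rho$ and, in the sense of distributions,
\begin{equation}\label{FP}
\partial_tn=\tfrac12\Delta\rho-{\rm div}\big(\rho\,b[m,\rho,Q]\big),\qquad n_0=\rho^0.
\end{equation}
\end{defn}

As $\partial_tn=\partial_t\rho+\mu$, this is a Fokker--Planck equation for $\rho$ with sink $\mu$. The inequality in (b) may be strict, because the planner can gather particles on a set of negligible volume. The limit problem is
\begin{equation}\label{V}
V:=\sup_{z\in\cA}J(z),\qquad J(z):=\int_0^T\!\!\int_\T\rho\,f[m,\rho,Q]\,dx\,dt+\int g(x,\omega_T)\,\bQ(dx,d\omega)+G(\mu_T).
\end{equation}

\section{The $N$-player optimal stopping problem}\label{sect-N}

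For a finite measure $\zeta$ on $\T$, extended periodically, its magnification around $x$ is
$$(\Theta_x\zeta)(A):=\e^{-d}\zeta(x+\e A),\qquad A\subset\R^d.$$
An atom of mass $1/N$ becomes an atom of mass $\kappa_N$. Marks, when present, are unchanged. The \emph{empirical field} of a finite measure $\pi$ on $\T\times[0,T]$ is
$$\bQ[\pi]:=\int_\T\delta_{(x,\Theta_x\pi)}\,dx\in\cP(\T\times\cM_T).$$

Let $X^1_0,\dots,X^N_0$ be independent with law $\rho^0$, and let $W^1,\dots,W^N$ be independent Brownian motions, independent of these. Let $(\cF_t)$ be the augmented filtration that they generate, and $\cT^N$ the set of vectors $\btau=(\tau_1,\dots,\tau_N)$ of $[0,T]$-valued stopping times. With $I^k_t:=\1_{\{t<\tau_k\}}$, the particles solve
\begin{equation}\label{SDE}
dX^k_t=I^k_t\Big(b\big(t,X^k_t,m^N_t,\Theta_{X^k_t}\ell^N_t,\Theta_{X^k_t}\mu^N_t\big)dt+dW^k_t\Big),
\end{equation}
where
$$
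n^N_t:=\frac1N\sum_{k=1}^N\delta_{X^k_t},\qquad \mu^N:=\frac1N\sum_{k=1}^N\delta_{(X^k_{\tau_k},\tau_k)},\qquad z^N:=(n^N,\mu^N,\bQ[\mu^N])\in\cZ,
$$
and $\ell^N,m^N$ are associated with $z^N$ as above. For fixed $N$ the coefficients are Lipschitz continuous in the positions, so \eqref{SDE} has a unique strong solution. For a local function $F$, set
$$
\Phi^N_F:=\int_0^T\!\!\int_\T F\big(t,x,m^N_t,\Theta_x\ell^N_t,\Theta_x\mu^N_t\big)\,\ell^N_t(dx)\,dt.
$$
The $N$-player problem is
\begin{equation}\label{VN}
V^N:=\sup_{\btau\in\cT^N}J_N(\btau),\qquad J_N(\btau):=\E\Big[\Phi^N_f+\int_\T g(x,\Theta_x\mu^N_T)\,dx+G(\mu^N_T)\Big].
\end{equation}
When $g=0$ and $b,f$ do not depend on $(\alpha,\beta)$, this is the problem of \cite{TTZ} on the torus with unit volatility.

The next estimates are proved in the Appendix. For $0<s\le t$, denote $u^s_t:=P_s\ell^N_{t-s}$.

\begin{lem}\label{lem-est}
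There is a constant $C$, independent of $N$ and $\btau$, such that
\begin{gather}
\E\big[\|P_{\e^2}\ell^N_t\|_4^4\big]\le C,\qquad 0\le t\le T,\label{moment}\\
\E\|u^s_t-u^h_t\|_1\le C\sqrt h+C(\e^2/s)^{d/4}+\E|\mu^N_t-\mu^N_{t-h}|,\qquad \e^2\le s<h\le t\le T.\label{twoblock}
\end{gather}
\end{lem}

We shall also use the following consequence of Fubini's theorem. Suppose that $\pi'$ is obtained from $\pi$ by moving mass by at most $\delta\e$ in space, $\delta\le1$, by changing marks at a total transport cost $c_1$, and by adding or removing a total mass $c_2$. Then, for every compactly supported Lipschitz function $\f$ on $\R^d\times[0,T]$,
\begin{equation}\label{perturb}
\int_\T|\la\Theta_x\pi-\Theta_x\pi',\f\ra|\,dx\le C_\f\big(\delta|\pi|+c_1+c_2\big).
\end{equation}
Countably many such $\f$ determine the vague topology. Hence $\bQ[\pi]$ and $\bQ[\pi']$ are close, uniformly in $N$, when $\delta|\pi|+c_1+c_2$ is small.

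\section{Main results}\label{sect-main}

We begin with the values.

\begin{thm}\label{thm-value}
The supremum in \eqref{V} is attained, and $\lim_{N\to\infty}V^N=V$.
\end{thm}

This is a consequence of the following description of everything that a large population can achieve by stopping.

\begin{thm}\label{thm-limits}
{\rm (i)} For any $\btau^N\in\cT^N$, the sequence $(z^N)$ is tight in $\cZ$. If $z^N\to z$ in law along a subsequence, then $z\in\cA$ a.s., and $J_N(\btau^N)\to\E[J(z)]$ along this subsequence.

\noindent{\rm (ii)} For any $z\in\cA$, there exist $\btau^N\in\cT^N$ such that $z^N\to z$ in probability.
\end{thm}

We call $(\btau^N)$ \emph{asymptotically optimal} if $V^N-J_N(\btau^N)\to0$.

\begin{thm}\label{thm-optimal}
{\rm (i)} If $(\btau^N)$ is asymptotically optimal, every limit in law of $(z^N)$ is a.s.\ a maximizer of \eqref{V}. In particular, if the maximizer is unique, then $z^N$ converges to it in probability.

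\noindent{\rm (ii)} Every maximizer is the limit in probability of $z^N$ for some asymptotically optimal sequence.
\end{thm}

The pattern can be optimized separately when it enters only the terminal reward. Define
$$
g_{\rm hom}(x,r):=\max\big\{\E[g(x,\beta)]:\ \beta\in\cM\mbox{ is $\kappa$-stationary and }\E[\beta([0,1)^d)]\le r\big\},
$$
and let $\nu$ denote the density of the absolutely continuous part of $\mu_T$.

\begin{cor}\label{cor-hom}
Assume that $b$ and $f$ do not depend on $\beta$.

\noindent{\rm (i)} The limit of $V^N$ is the maximum of
\begin{equation}\label{Vhom}
\int_0^T\!\!\int_\T\rho_tf^\kappa(t,x,m_t,\rho_t)\,dx\,dt+\int_\T g_{\rm hom}(x,\nu(x))\,dx+G(\mu_T)
\end{equation}
over the pairs $(\rho,\mu)$ satisfying Definition \ref{defn-adm}\,{\rm(c)}, with drift $b^\kappa(t,x,m_t,\rho_t)$.

\noindent{\rm (ii)} Let $\kappa=0$ and $g(x,\beta)=\Gamma(\la\beta,\chi\ra)$, where $\Gamma$ is bounded and continuous and $\chi\in C_c(\R^d)$ is a probability density. Then $g_{\rm hom}$ is the concave envelope of $\Gamma$ on $[0,\infty)$.

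\noindent{\rm (iii)} Let $\e=N^{-1/d}$ and $a,c>0$. Replace the integral of $g$ in \eqref{VN} by $c$ times the proportion of particles which end at distance at least $a\e$ from all the others. Then $V^N$ converges to the supremum of \eqref{Vhom} with
$$g_{\rm hom}(x,r)=c\min(r,r_*),\qquad r_*:=\Delta_d/{\rm vol}(B_{a/2}),$$
where $\Delta_d$ is the optimal sphere packing density in $\R^d$.
\end{cor}

In (iii), $\int\min(\nu,r_*)\,dx=1$ exactly when $\mu_T\le r_*\,dx$. The limit is thus a penalized and periodic version of the free target problem of \cite{KK}. Unbounded pair energies are treated in Theorem \ref{thm-pair}.

\begin{rem}\label{rem-memory}
The optimal continuation reward is in general not a function of $(t,m_t)$. Take $d=1$, $b=0$, $\rho^0=1$ and $1<a<2$ in (iii), and consider two admissible states in which the density $1/2$ is stopped at time $0$. In the first, the pattern is a uniform translate of $2\mathbb{Z}$. Any later particle lands within distance $1$ of it, so at most half of the population can end isolated. In the second, the pattern is a uniform translate of $a\mathbb{Z}$ with probability $a/2$, and is empty otherwise. Filling the empty part yields the proportion $1/a>1/2$. Both states have the same $m_0$.
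\end{rem}

We turn to the embedding problem. A set is \emph{filled} if a particle assigned to it is stopped in it, each particle being assigned to at most one set. The assignment may be random.

\begin{thm}\label{thm-embed}
Let $b=0$, and let $A^N_1,\dots,A^N_N\subset\T$ be nonempty compact sets whose maximal diameter tends to $0$. The following are equivalent.

\noindent{\rm (a)} For every $t_0\in(0,T]$, there are $\btau^N\in\cT^N$ bounded by $t_0$ for which the proportion of filled sets tends to $1$ in probability.

\noindent{\rm (b)} There are subprobability measures $\zeta^N_i$ carried by $A^N_i$ such that $\frac1N\sum_i\zeta^N_i\to\rho^0$ strongly in $H^{-1}$.

Suppose in particular that the sets are balls of radius $r_N\to0$ whose centers are at mutual distances at least $cN^{-1/d}$, for some $c>0$, and have empirical measure converging to $\rho^0$. Then {\rm (a)} always holds if $d=1$. It holds if and only if $\log(1/r_N)=o(N)$ when $d=2$, and if and only if $Nr_N^{d-2}\to\infty$ when $d\ge3$.
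\end{thm}

\section{Convergence of the value function}\label{sect-conv}

\begin{proof}[\bf Proof of Theorems \ref{thm-value} and \ref{thm-optimal}, assuming Theorem \ref{thm-limits}]
For $z\in\cA$, the two parts of Theorem \ref{thm-limits} provide strategies with $J_N(\btau^N)\to J(z)$. Hence $\liminf V^N\ge V$. Next take an asymptotically optimal sequence. Every subsequence has a further subsequence along which $z^N\to z$ in law, and then $V^N\to\E[J(z)]\le V$. It follows that $V^N\to V$, and that $J(z)=V$ a.s.\ for every such limit. This proves Theorem \ref{thm-value} and Theorem \ref{thm-optimal} (i). For Theorem \ref{thm-optimal} (ii), apply the first sentence of the proof to a maximizer.
\end{proof}

\subsection{Local equilibrium}

We state local equilibrium relative to a general slowly varying environment $\gamma^N$. In this section it will be the stopped population, and in the next one it will be the set of vacant parking places.

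\begin{prop}\label{prop-LE}
Let $F$ be a local function and $\btau^N\in\cT^N$. Let $(\gamma^N_t)$ be adapted right-continuous processes of nonnegative measures on $\T$, whose masses and total variations in time, for the norm $|\cdot|$, are bounded by a deterministic constant. Then
\begin{align*}
\lim_{h\to0}\limsup_{N\to\infty}\E\Big|&\int_0^T\!\!\int_\T F(t,x,m^N_t,\Theta_x\ell^N_t,\Theta_x\gamma^N_t)\,\ell^N_t(dx)\,dt\\
&-\int_h^T\!\!\int_\T u^h_t(x)\,F^\kappa(t,x,m^N_t,u^h_t(x),\Theta_x\gamma^N_t)\,dx\,dt\Big|=0.
\end{align*}
\end{prop}

\begin{proof}
We omit the superscript $N$. Fix $L\ge2$, set $s:=L\e^2$, and take $N$ large. For $t\ge s$, denote $D_t:=|\mu_t-\mu_{t-s}|+|\gamma_t-\gamma_{t-s}|$. Then
\begin{equation}\label{slow}
\int_s^TD_t\,dt\le Cs,\qquad \E[\cW_1(m_t,m_{t-s})]\le C\sqrt s+\E[D_t].
\end{equation}

\step1 We first replace the particles by free Brownian motions on $[t-s,t]$. For any finite measure $\zeta\ge0$,
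\begin{equation}\label{crowd}
\int\big(1\wedge\Theta_x\zeta(B_{R+1})\big)\,\ell_t(dx)\le C\|P_{\e^2}\ell_t\|_2\,|\zeta|^{1/2}.
\end{equation}
Indeed, $q(x):=\Theta_x\ell_t(B_{2R+2})$ satisfies $q\le CP_{2\e^2}\ell_t$, so the set $\{q>M\}$ has $\ell_t$-mass at most $C\|P_{\e^2}\ell_t\|_2^2/M$. The set $\{q\le M\}$ has $\ell_t$-mass at most $M\e^d$ in any ball of radius $(R+1)\e$. By Fubini's theorem it contributes at most $M|\zeta|$ to the integral. Optimizing over $M$ gives \eqref{crowd}.

Let $A_t$ be the inner integral in the first line of the statement, and define
$$
Y^k:=X^k_{t-s}+W^k_t-W^k_{t-s},\qquad \hat\ell:=\frac1N\sum_kI^k_{t-s}\delta_{Y^k},\qquad \hat A_t:=\int F(t,x,m_{t-s},\Theta_x\hat\ell,\Theta_x\gamma_{t-s})\,\hat\ell(dx).
$$
Every particle running at time $t$ satisfies $|X^k_t-Y^k|\le CL\e^2$. For such a particle,
$$
\|\Theta_{X^k_t}\ell_t-\Theta_{Y^k}\hat\ell\|_{(R)}+\|\Theta_{X^k_t}\gamma_t-\Theta_{Y^k}\gamma_{t-s}\|_{(R)}\le C\,\Theta_{X^k_t}\zeta(B_{R+1}),
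$$
where $\zeta$ is the sum of $L\e(\ell_t+\gamma_t)$, of the variation measure of $\gamma_t-\gamma_{t-s}$, and of $\frac1N\sum_l(I^l_{t-s}-I^l_t)\delta_{Y^l}$. As $|\zeta|\le CL\e+D_t$, we deduce from \eqref{crowd} that
$$
|A_t-\hat A_t|\le C\Big(D_t+\cW_1(m_t,m_{t-s})+\|P_{\e^2}\ell_t\|_2(L\e+D_t)^{1/2}\Big).
$$
By \eqref{moment} and \eqref{slow}, $\E\int_s^T|A_t-\hat A_t|\,dt\to0$.

\step2 The variables $\xi_t:=\hat A_t-\E[\hat A_t|\cF_{t-s}]$ are bounded, and $\E[\xi_t\xi_{t'}]=0$ for $|t-t'|\ge s$. Thus $\E|\int_s^T\xi_tdt|^2\le Cs$, and it suffices to compute the conditional mean.

Condition on $\cF_{t-s}$ and write $u:=u^s_t$. The $Y^k$ are then independent, and for any $x$,
$$q_k:=\mathbb{P}(Y^k\in x+\e B_R\,|\,\cF_{t-s})\le CL^{-d/2}.$$
Given $Y^k=x$, the configuration seen in $B_R$ by particle $k$ is $\kappa_N\delta_0$ plus the contribution of the other particles. Adding an independent copy of $Y^k$ changes it with probability at most $q_k$. Hence
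$$
\E[\hat A_t|\cF_{t-s}]=\int u(x)\,\E\big[F(t,x,m_{t-s},\kappa_N\delta_0+\Theta_x\hat\ell,\Theta_x\gamma_{t-s})\,\big|\,\cF_{t-s}\big]\,dx+O(L^{-d/2}).
$$
In $x+\e B_R$, couple each $\delta_{Y^k}$ with a Poisson process of the same mean, so that the expected number of discrepancies is at most $Cq_k^2$. The magnified superposition is a Poisson process of intensity $u(x+\e y)/\kappa_N$, which we couple in turn with one of constant intensity $u(x)/\kappa_N$. Since atoms have mass $\kappa_N$, the expected error in $\|\cdot\|_{(R)}$ is at most
$$
C\int_{B_R}\big(L^{-d/2}u(x+\e y)+|u(x+\e y)-u(x)|\big)\,dy.
$$
We have $\|u\|_2\le\|P_{\e^2}\ell_{t-s}\|_2$ and $\e\|\nabla u\|_2\le CL^{-1/2}\|P_{\e^2}\ell_{t-s}\|_2$. By the Cauchy--Schwarz inequality and \eqref{moment},
\begin{equation}\label{oneblock}
\E\Big|\E[\hat A_t|\cF_{t-s}]-\int u^s_t\,F^{\kappa_N}(t,x,m_{t-s},u^s_t,\Theta_x\gamma_{t-s})\,dx\Big|\le CL^{-1/2}.
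\end{equation}

\step3 The functions $F^{\kappa_N}$ converge to $F^\kappa$, uniformly for bounded $r$. This follows by coupling Poisson processes if $\kappa>0$, and from the law of large numbers if $\kappa=0$. Therefore, for $M\ge1$ and uniformly in the omitted arguments,
$$
|rF^{\kappa_N}(r)-r'F^\kappa(r')|\le CM|r-r'|+C(r^2+r'^2)/M+o(1)\quad\mbox{as }N\to\infty.
$$
By Lemma \ref{lem-est}, replacing $(u^s_t,\kappa_N)$ by $(u^h_t,\kappa)$ in \eqref{oneblock} and integrating over $[h,T]$ adds an expected error of at most $CM(\sqrt h+L^{-d/4})+C/M+o(1)$. For fixed $h$ the function $u^h_t$ is bounded. By \eqref{slow}, we may thus replace $(m_{t-s},\gamma_{t-s})$ by $(m_t,\gamma_t)$ with an error $o(1)$. The interval $[0,h]$ contributes $O(h)$. We conclude by sending $N\to\infty$, $L\to\infty$, $h\to0$ and $M\to\infty$, in this order.
\end{proof}

\subsection{Identification of the limit points}

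\begin{proof}[\bf Proof of Theorem \ref{thm-limits} (i)]
{\bf Step 1.} The sequence $(n^N)$ is tight because $\E[\cW_1(n^N_t,n^N_s)^4]\le C|t-s|^2$, and $(\mu^N)$ takes values in a compact space. The fields $\bQ[\mu^N]$ lie in a fixed compact set, since $\int\Theta_x\mu^N_T(B_r)\,dx={\rm vol}(B_r)$ for every $r$. Let $z$ be a limit in law.

The first marginal of $\bQ$ is the Lebesgue measure. As $\Theta_{x+\e y}\mu^N$ is the translate of $\Theta_x\mu^N$ by $-y$ and $\e\to0$, the measure $\bQ$ is invariant under the translations of $\omega$. Integer valued measures form a closed set, so Definition \ref{defn-adm} (a) holds.

Let $\chi\in C_c(\R^d)$ be a probability density, and let $\f\ge0$ be continuous on $\T\times[0,T]$. The function $(x,\omega)\mapsto\int\chi(y)\f(x,t)\,\omega(dy,dt)$ is continuous and nonnegative, and its integral under $\bQ[\mu^N]$ is $\la\mu^N,\f\ra+o(1)$. Fatou's lemma gives (b).

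\step2 We show that $\ell$ has a bounded density. The drift in \eqref{SDE} defines a flux $j^N$ which is dominated by $C\ell^N_t\,dt$. Along a further subsequence it converges jointly with $z^N$ to some $j_t\,dt$ dominated by $C\ell_t\,dt$. For smooth $\f$, the martingale part of $\la n^N_t,\f\ra$ has variance $O(1/N)$. Hence $\partial_tn=\frac12\Delta\ell-{\rm div}\,j$ and $n_0=\rho^0$. Since $\mu\ge0$, Duhamel's formula yields the inequality between measures
$$
\ell_t\le\Big(\|\rho^0\|_\infty+C\int_0^t|\nabla p_{t-r}|*\ell_r\,dr\Big)dx.
$$
We iterate it, using $\|\nabla p_t\|_1\le Ct^{-1/2}$. The resulting series of constants converges, and the mass of the remainder tends to $0$. Thus $\ell_t=\rho_tdx$, where $\rho$ is bounded by a constant depending only on the data.

\step3 Let $F$ be a local function. For $h>0$, define on $\cZ$
$$
\Psi_h(z):=\int_h^T\!\!\int P_h\ell_{t-h}(x)\,F^\kappa\big(t,x,m_t,P_h\ell_{t-h}(x),\omega_t\big)\,\bQ(dx,d\omega)\,dt.
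$$
This function is continuous. Indeed, along a convergent sequence in $\cZ$ and for a.e.\ $t$, the measures $m_t$ converge, the functions $P_h\ell_{t-h}$ converge uniformly, and $\omega\mapsto\omega_t$ is continuous almost everywhere for the limiting field. At our limit point, $P_h\rho_{t-h}\to\rho_t$ boundedly and in $L^1(dt\,dx)$ as $h\to0$. Proposition \ref{prop-LE} with $\gamma^N_t=\mu^N_t$ states that $\lim_h\limsup_N\E|\Phi^N_F-\Psi_h(z^N)|=0$. Therefore
\begin{equation}\label{jointconv}
(z^N,\Phi^N_F)\longrightarrow\Big(z,\int_0^T\!\!\int_\T\rho\,F[m,\rho,Q]\,dx\,dt\Big)\quad\mbox{in law}.
\end{equation}
Take $F=b\cdot\nabla\f$, with $\f$ in a countable dense set of smooth test functions on $(0,T)\times\T$. Passing to the limit in It\^o's formula gives \eqref{FP}, so that $z\in\cA$ a.s. Finally take $F=f$. The terminal reward is a bounded continuous function of $z^N$, and hence $J_N(\btau^N)\to\E[J(z)]$.
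\end{proof}

\section{Realization of the admissible states}\label{sect-real}

The parking places are provided by the following lemma, proved in the Appendix.

\begin{lem}\label{lem-places}
Let $x\mapsto\tilde Q_x$ be a continuous family of $\kappa$-stationary laws with marks in $[0,T']$, under which $\omega_T([0,1)^d)$ is uniformly integrable. Let $\tilde\lambda(x,dt)$ be its intensity. Then there are finitely many points $(y^N_i,s^N_i)\in\T\times[0,T']$ such that $\pi^N:=\frac1N\sum_i\delta_{(y^N_i,s^N_i)}$ satisfies
$$\pi^N\to dx\,\tilde\lambda(x,dt)\qquad\mbox{and}\qquad\bQ[\pi^N]\to dx\,\tilde Q_x.$$
Moreover, the functions $x\mapsto\Theta_x\pi^N_T(B_1)$ are uniformly integrable on $\T$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm-limits} (ii)]
Fix $z\in\cA$, and denote $\bar b:=b[m,\rho,Q]$ and $j:=\rho\bar b$. The strategy depends on four parameters. After $N\to\infty$, we shall take the limits
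\begin{equation}\label{order}
\delta\downarrow0,\qquad\Lambda\uparrow\infty,\qquad H\downarrow0,\qquad T'\uparrow T,\qquad\mbox{in this order.}
\end{equation}
The constants $C$ do not depend on these parameters, and $C_H$ may depend on $H$.

\step1 We regularize $z$. The function $P_H\rho$ is nonnegative and solves $\partial_tP_H\rho=\frac12\Delta P_H\rho-{\rm div}\,P_Hj-P_H\mu$. The last term can only decrease its $L^2$ norm, so that
$$\int_0^T\|\nabla P_H\rho_t\|_2^2\,dt\le\|\rho^0\|_2^2+2\int_0^T\|j_t\|_2\|\nabla P_H\rho_t\|_2\,dt.$$
Letting $H\to0$, we find that $\rho\in L^2(0,T;H^1)$. By \eqref{FP} and the Cauchy--Schwarz inequality,
\begin{equation}\label{endjump}
\|n_T-n_{T'}\|_{-1}\le\varsigma:=\int_{T'}^T\big(\|\nabla\rho_t\|_2+\|j_t\|_2\big)dt,\qquad\mbox{and}\qquad\varsigma^2=o(T-T').
\end{equation}

Let $\tilde\mu$ and $Q^H_x$ be obtained from $P_H\mu$ and from $\int p_H(x-y)Q_y\,dy$ by replacing each mark $t$ with $t\wedge T'$. Write $\tilde\mu=dx\,\tilde\lambda(x,dt)$. Then $\tilde\lambda(x,\cdot)$ is continuous in $x$, has mass at most $C_H$, and dominates the intensity $\lambda^H(x,\cdot)$ of $Q^H_x$ by Definition \ref{defn-adm} (b).

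To account for the difference, add to a sample of $Q^H_x$ an independent Poisson process on $\R^d\times[0,T']$ of intensity $\Lambda^{-1}dy\,(\tilde\lambda-\lambda^H)(x,dt)$, each point having mass $\Lambda$. If $\kappa>0$, we take $\Lambda\in\kappa\mathbb{N}$. The resulting law $\tilde Q_x$ has intensity $\tilde\lambda(x,\cdot)$. It satisfies the conditions of Lemma \ref{lem-places}, since $p_H$ is bounded and continuous and $\int Q_y\,dy$ has finite intensity. Set
$$
\tilde\rho_t:=\1_{\{t<T'\}}P_H\rho_t,\qquad\tilde\jmath_t:=\1_{\{t<T'\}}P_Hj_t,\qquad\tilde n_t:=\tilde\rho_t+\tilde\mu_t,\qquad \tilde m_t:=\tilde\rho_t\otimes\delta_1+\tilde\mu_t\otimes\delta_0.
$$
Then $\partial_t\tilde n=\frac12\Delta\tilde\rho-{\rm div}\,\tilde\jmath$, except for the jump $P_H(n_T-n_{T'})$ at time $T'$. In the limit \eqref{order}, $(\tilde n,\tilde\mu,dx\,\tilde Q_x)$ converges to $z$, uniformly in time for the first component. Moreover,
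\begin{equation}\label{fluxerror}
e:=\big\|\tilde\rho\,b[\tilde m,\tilde\rho,\tilde Q]-\tilde\jmath\big\|_{L^2([0,T]\times\T)}\longrightarrow0\quad\mbox{as $\Lambda\to\infty$ and then $H\to0$.}
\end{equation}
Indeed, the added points meet $B_R$ with probability at most $C_H/\Lambda$, and for $t<T'$,
$$
\big|b[\tilde m,\tilde\rho,Q^H]-P_H\bar b\big|(t,x)\le C\sqrt H+C\int p_H(x-y)|P_H\rho_t(x)-\rho_t(y)|\,dy.
$$
The right side tends to $0$ in $L^2$, and so does $P_H\rho\,P_H\bar b-P_H(\rho\bar b)$.

\step2 We define the strategy. Take $(y_i,s_i)$ and $\pi^N$ from Lemma \ref{lem-places}, and $\delta\le1$. Place $i$ is the closed ball of center $y_i$ and radius $\delta\e$. It is \emph{vacant} from time $s_i$ until it is filled. Before time $T$, as soon as a running particle lies in a vacant place, it is stopped and fills that place. Simultaneous events are treated one at a time, in lexicographic order. The remaining particles are stopped at $T$. This defines $\btau^N\in\cT^N$ through finitely many successive hitting times.

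Let $\gamma^N_t:=\frac1N\sum\delta_{y_i}$, where the sum is over the places vacant at time $t$. For $t<T$:

$\bullet$ no running particle is within distance $\delta\e$ of the support of $\gamma^N_t$;

$\bullet$ $\mu^N_t$ is obtained from $\pi^N_t-\gamma^N_t$ by moving each atom by at most $\delta\e$.

\noindent Let $z'=(n',\mu',dx\,Q'_x)$ be a limit in law of $z^N$ along a subsequence, with associated $\rho'$ and $m'$. By part (i) it is a.s.\ admissible, and $\rho'\le C$. By Skorokhod's theorem we may assume that the convergence is almost sure. The second property shows that, for a.e.\ $t$,
$$\gamma^N_t\longrightarrow\eta_t:=\tilde\mu_t-\mu'_t,\qquad\mbox{and}\qquad0\le\eta_t\le C_H.$$

\step3 We claim that, almost surely and for a.e.\ $(t,x)$,
\begin{equation}\label{compl}
\rho'\eta=0\qquad\mbox{and}\qquad\rho'\,\big|b[m',\rho',Q']-b[m',\rho',\tilde Q]\big|\le C_H\delta.
\end{equation}
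Let $\chi$ be a Lipschitz probability density supported in $B_\delta$, and $Z^N_t(x):=\la\Theta_x\gamma^N_t,\chi\ra$. Apply Proposition \ref{prop-LE} to $F=1\wedge\la\beta,\chi\ra$. By the first property in Step 2, the first integral there vanishes. Thus
$$\lim_{h\to0}\limsup_{N\to\infty}\E\int_h^T\!\!\int_\T u^h_t\,(1\wedge Z^N_t)\,dx\,dt=0.$$
For $M\ge1$, we have $(1\wedge u)Z\le Mu(1\wedge Z)+Z\1_{\{Z>M\}}$. As $\gamma^N_t\le\pi^N_T$, the functions $Z^N_t$ are uniformly integrable by Lemma \ref{lem-places}. The last display therefore also holds with the integrand $(1\wedge u^h_t)Z^N_t$. Sending $N\to\infty$, we get
$$\lim_{h\to0}\E\int_h^T\!\!\int_\T(1\wedge P_h\rho'_{t-h})\,\eta_t\,dx\,dt=0,$$
which proves that $\rho'\eta=0$.

Next, the second property in Step 2 gives
$$\|\Theta_x\mu^N_t-\Theta_x\pi^N_t\|_{(R)}\le\delta\,\Theta_x\pi^N_t(B_{R+1})+R\,\Theta_x\gamma^N_t(B_R).$$
Fix $(t_0,x_0,m_0,r_0)$, and let $F(\beta):=b^\kappa(t_0,x_0,m_0,r_0,\beta)$. Integrate $F(\Theta_x\mu^N_t)-F(\Theta_x\pi^N_t)$ against a continuous function of $(t,x)$, and let $N\to\infty$. We obtain
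$$
\Big|\int F(\omega_t)\,(Q'_x-\tilde Q_x)(d\omega)\Big|\le C_H\delta+C\eta_t(x)\qquad\mbox{for a.e. }(t,x).
$$
This holds simultaneously for a countable dense set of $(t_0,x_0,m_0,r_0)$, hence for all of them by Lipschitz continuity. Choose $(t,x,m'_t,\rho'_t(x))$ and multiply by $\rho'_t(x)$. Since $\rho'\eta=0$, this proves \eqref{compl}.

\step4 We compare $z'$ with the regularized state. For $t<T$, set
$$v:=\rho'-\tilde\rho,\qquad w:=n'-\tilde n=v-\eta,\qquad j':=\rho'\,b[m',\rho',Q'].$$
The function $w$ is bounded and has zero mean. On each side of $T'$ it solves $\partial_tw=\frac12\Delta v-{\rm div}(j'-\tilde\jmath)$. Test this equation with $(-\Delta)^{-1}w$, which is justified by mollification in space because $v,w,j',\tilde\jmath$ are bounded. This gives
$$
\frac d{dt}\|w\|_{-1}^2\le-\la v,w\ra+2\|j'-\tilde\jmath\|_2\,\|w\|_{-1}.
$$
By \eqref{compl}, $\la v,w\ra=\|v\|_2^2+\la\tilde\rho,\eta\ra\ge\|v\|_2^2$. Since $\mu'_t-\tilde\mu_t=w_t-v_t$, we also have $\cW_1(m'_t,\tilde m_t)\le C\|v_t\|_2+\|w_t\|_{-1}$. The second part of \eqref{compl}, the Lipschitz continuity of $b^\kappa$ and the bound $\tilde\rho\le\sup\rho$ now yield
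$$
\|j'-\tilde\jmath\|_2\le C\|v\|_2+C\|w\|_{-1}+C_H\delta+\big\|\tilde\rho\,b[\tilde m,\tilde\rho,\tilde Q]-\tilde\jmath\big\|_2.
$$
Initially $\|w_0\|_{-1}=\|\rho^0-P_H\rho^0\|_{-1}\le C\sqrt H$, and the jump of $w$ at $T'$ has norm at most $\varsigma$. By the inequalities of Young and Gronwall, almost surely,
\begin{equation}\label{stability}
\sup_{t<T}\|w_t\|_{-1}^2+\int_0^T\|v_t\|_2^2\,dt\le\theta^2:=C\big(\varsigma^2+H+e^2+C_H^2\delta^2\big).
\end{equation}
The number $\theta$ is deterministic. By \eqref{endjump} and \eqref{fluxerror}, $\theta^2/(T-T')\to0$ in the limit \eqref{order}.

\step5 Since $w$ has zero mean, $|\eta_t|=\int v_t\,dx\le\|v_t\|_2$. The sum of the delays between the opening and the filling of the places, divided by $N$, is at most
$$\int_0^T|\gamma^N_t|\,dt\longrightarrow\int_0^T|\eta_t|\,dt\le\sqrt T\,\theta.$$
No place opens after $T'$. Hence the mass of the places which are never filled is at most
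$$\frac1{T-T'}\int_{T'}^T|\gamma^N_t|\,dt\longrightarrow\frac1{T-T'}\int_{T'}^T|\eta_t|\,dt\le\frac\theta{\sqrt{T-T'}}.$$
As $|\pi^N|\to1$, the same asymptotic bound holds for the mass of the particles which fill no place. These bounds control the distance between $\mu'$ and $\tilde\mu$ and, by \eqref{perturb}, the distance between $dx\,Q'_x$ and $dx\,\tilde Q_x$. Finally, $\sup_t\cW_1(n'_t,\tilde n_t)\le\theta$ by \eqref{stability}.

Thus, given any neighborhood of $z$ in $\cZ$, the parameters can be chosen so that every limit $z'$ a.s.\ belongs to it. A diagonal choice of the parameters gives $z^N\to z$ in probability.
\end{proof}

\section{Further study of the stopped configurations}\label{sect-further}

\subsection{The embedding criterion}

We use the following facts of potential theory, see \cite[Sections 2.1, 2.2 and 4.2]{FOT}. A nonnegative measure in $H^{-1}$ charges no set of zero capacity, and it acts on $H^1$ by integration of quasi-continuous versions. If $\sigma$ is the Brownian hitting time of a compact set $A\subset\T$, then $x\mapsto\E_x[e^{-\sigma}]$ is a quasi-continuous minimizer of $\int(\phi^2+\frac12|\nabla\phi|^2)$ among the functions equal to $1$ quasi-everywhere on $A$. Comparison with $\phi=1$ bounds its $H^1$ norm independently of $A$.

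We also note that
\begin{equation}\label{domin}
\mbox{if $0\le\eta_N\le\zeta_N$ and $(\zeta_N)$ converges in $H^{-1}$, then $(\eta_N)$ is relatively compact in $H^{-1}$.}
\end{equation}
Indeed, $|\la\eta_N,\phi\ra|\le\la\zeta_N,|\phi|\ra$, so $(\eta_N)$ is bounded. If $\phi_N\to0$ weakly in $H^1$, then so does $|\phi_N|$ by Rellich's theorem, and hence $\la\eta_N,\phi_N\ra\to0$. It follows that every weakly convergent subsequence of $(\eta_N)$ converges strongly.

\begin{proof}[\bf Proof of Theorem \ref{thm-embed}]
{\bf Step 1.} Assume (a). By a diagonal argument we may take $\tau^N_k\le t_N$ with $t_N\to0$. Let $\zeta^N_i$ be the law of the final position of the particle which fills $A^N_i$, restricted to the event that this set is filled. Then
$$\frac1N\sum_i\zeta^N_i\le\bar\nu_N:=\E[\mu^N_T],$$
and the mass of the left side tends to $1$. The occupation density $U:=\E\int_0^T\ell^N_t\,dt$ satisfies $0\le U\le t_N\|\rho^0\|_\infty$ and $\frac12\Delta U=\bar\nu_N-\rho^0$. For $s>0$, it follows that
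$$\tfrac12\|\nabla P_sU\|_2^2=\la P_sU,P_s(\rho^0-\bar\nu_N)\ra\le t_N\|\rho^0\|_\infty.$$
Hence $\bar\nu_N\to\rho^0$ in $H^{-1}$. The measures $\frac1N\sum_i\zeta^N_i$ have the same weak limit, and (b) follows from \eqref{domin}.

\step2 Assume (b), and note that $\frac1N\sum_i(1-|\zeta^N_i|)\to0$. Use the parking rule of Section \ref{sect-real} up to time $t_0$, with the places $A^N_i$ all open from time $0$. Let $\cK$ be the set of places which remain vacant. Fix $s\in(0,t_0)$ and set
$$\eta^N:=\frac1N\sum_{i\in\cK}\zeta^N_i,\qquad\iota^N:=\frac1N\sum_k\1_{\{\tau_k>s\}}\delta_{X^k_0}.$$
Any limit in law $(\eta,\iota)$ satisfies $\eta,\iota\le\rho^0$. We claim that $\iota(\{\eta>0\})=0$ a.s.

Otherwise, the support of the limit law contains a point $(\eta_0,\iota_0)$ with $c_0:=\iota_0(D)>0$, where $D:=\{\eta_0>0\}$. Choose neighborhoods shrinking to this point so slowly that, along the subsequence, $(\eta^N,\iota^N)$ belongs to the $N$-th one with probability at least $1/N$. Take an open set $O\supset D$ with $\rho^0(O\setminus D)<c_0/4$. On this event $\iota^N(O)\ge7c_0/8$ for large $N$. Also $n^N_0(O\setminus D)\le3c_0/8$ outside an exponentially small event, and then $\iota^N(D)\ge c_0/2$.

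The set $\cK$ takes at most $2^N$ values. We can thus find deterministic sets $\cK_N$ such that $\eta_N:=\frac1N\sum_{i\in\cK_N}\zeta^N_i\to\eta_0$ weakly and, with $A_N:=\bigcup_{i\in\cK_N}A^N_i$,
\begin{equation}\label{avoid}
\mathbb{P}\big(\mbox{at least $c_0N/2$ paths $X^k_0+W^k$ start in $D$ and avoid $A_N$ on $[0,s]$}\big)\ge\frac{2^{-N}}{2N}.
\end{equation}
Let $\sigma_N$ be the hitting time of $A_N$, and $\phi_N(x):=1-\E_x[e^{-\sigma_N}]$. Along a subsequence, $\phi_N\to\phi\ge0$ weakly in $H^1$ and strongly in $L^2$. We have $\la\eta_N,\phi_N\ra=0$, and $\eta_N\to\eta_0$ in $H^{-1}$ by \eqref{domin}. Hence $\phi=0$ a.e.\ on $D$, and
$$q_N:=\int_D\mathbb{P}_x(\sigma_N>s)\,\rho^0(x)\,dx\le\frac{\|\rho^0\|_\infty}{1-e^{-s}}\int_D\phi_N\,dx\longrightarrow0.$$
The paths are independent, so the probability in \eqref{avoid} is at most $2^Nq_N^{c_0N/2}$. This is a contradiction for large $N$, and the claim is proved.

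\step3 The particles stopped by time $s$ fill distinct places outside $\cK$. Their total displacement, divided by $N$, is at most $\frac1N\sum_k\sup_{t\le s}|W^k_t|$, which converges to $C\sqrt s$. Therefore, for every $1$-Lipschitz $\f\ge0$,
$$\la\rho^0-\eta,\f\ra\ge\la\rho^0-\iota,\f\ra-C\sqrt s\ge\la\rho^0\1_{\{\eta>0\}},\f\ra-C\sqrt s.$$
As $\eta^N$ does not depend on $s$, we may let $s\to0$. This gives $\rho^0-\eta\ge\rho^0$ on $\{\eta>0\}$, that is, $\eta=0$. Thus the proportion of vacant places tends to $0$, which is (a).

\step4 Let $\mathsf G>0$ be the Green kernel of $1-\Delta$ on $\T$. Nonnegative measures $\zeta_N$ converging weakly to $\rho^0$ converge in $H^{-1}$ if and only if their energies converge, that is,
$$\lim_{r\to0}\limsup_{N\to\infty}\iint_{|x-y|<r}\mathsf G(x-y)\,\zeta_N(dx)\,\zeta_N(dy)=0.$$
For $d=1$ this is automatic, since $\mathsf G$ is bounded. For $d\ge2$, $\mathsf G(x)$ is comparable near $0$ to $k(|x|)$, where $k(r)=\log(1/r)$ if $d=2$ and $k(r)=r^{2-d}$ if $d\ge3$. For the balls of the statement, the self-interactions of the $\zeta^N_i$ contribute at least a constant times $k(2r_N)/N$. So (b) requires $k(r_N)=o(N)$.

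Conversely, under this condition let $\zeta^N_i$ be uniform on the concentric ball of radius $r_N\wedge(cN^{-1/d}/4)$. The self-interactions tend to $0$. By the separation of the centers, the other terms contribute at most $C\int_{B_{4r}}k(|x|)\,dx$ for large $N$. This proves (b).
\end{proof}

\subsection{Homogenized terminal rewards}

\begin{proof}[\bf Proof of Corollary \ref{cor-hom}]
(i) The $\kappa$-stationary laws on $\cM$ with intensity at most $r$ form a nonempty compact set, and the graph of these sets is closed. Hence the maximum defining $g_{\rm hom}$ is attained, and there is a measurable selection of maximizers. Definition \ref{defn-adm} (b) gives $\lambda(x,[0,T])\le\nu(x)$, so $J(z)$ is at most \eqref{Vhom}.

Conversely, given $(\rho,\mu)$, disintegrate $\mu=\mu_T(dx)\,k(x,dt)$, and let $\beta$ be a maximizer for $(x,\nu(x))$. If $\kappa=0$, set $\omega:=\beta\otimes k(x,\cdot)$. If $\kappa>0$, give independent marks of law $k(x,\cdot)$ to the points of $\beta/\kappa$. The laws $Q_x$ of these measures define an admissible state with reward \eqref{Vhom}.

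(ii) The concave envelope $\hat\Gamma$ is bounded on $[0,\infty)$, hence nondecreasing. Jensen's inequality gives $g_{\rm hom}\le\hat\Gamma$. Taking $\beta=r\,dy$ gives $g_{\rm hom}\ge\Gamma$. Finally $g_{\rm hom}$ is concave in $r$, since mixtures of stationary laws are stationary.

(iii) Let $0<a'<a''$, let $\psi$ be continuous with $\1_{B_{a'}}\le\psi\le\1_{B_{a''}}$, and let $\chi\in C_c(\R^d)$ be a probability density. Define
$$g^\psi(\beta):=\int\chi(y)\Big(2-\int\psi(y'-y)\,\beta(dy')\Big)^+\beta(dy).$$
This function is continuous. It is bounded, because the points $y$ at which the integrand is positive have $\beta$-mass at most $2$ in any ball of radius $a'/2$. Moreover, for large $N$,
$$\int_\T g^\psi(\Theta_x\mu^N_T)\,dx=\frac1N\sum_k\Big(1-\sum_{l\ne k}\psi\big((X^l_T-X^k_T)/\e\big)\Big)^+,$$
which lies between the proportions of particles isolated at the distances $a''\e$ and $a'\e$.

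For integer valued $\beta$, the points with a positive weight in $g^\psi$ are simple and $a'$-separated. In a stationary process their intensity is thus at most $r_*(a')$, so $g^\psi_{\rm hom}(r)\le\min(r,r_*(a'))$. Mixtures of the empty configuration and of uniformly translated periodic packings give $g^\psi_{\rm hom}(r)\ge\min(r,r_*(a''))$. Apply (i) with $a''=a$ for the upper bound and with $a'=a$ for the lower bound, and use the continuity of $r_*$ in $a$.
\end{proof}

\subsection{Pair repulsion}

Let $K\in C_c(\R^d)$ be nonnegative with $K(0)>0$, and let $\chi\in C_c(\R^d)$ be a probability density. Define
$$
\cE(\beta):=\iint\chi(y)K(y-y')\,\beta(dy)\beta(dy'),\qquad\cE_N:=\int_\T\cE(\Theta_x\mu^N_T)\,dx=\frac1{N^2\e^d}\sum_{k,l}K\Big(\frac{X^k_T-X^l_T}\e\Big).
$$
Let $\cA_=$ be the set of admissible states with equality in Definition \ref{defn-adm} (b).

\begin{thm}\label{thm-pair}
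We have
$$\lim_{N\to\infty}\sup_{\btau\in\cT^N}\big(J_N(\btau)-\E[\cE_N]\big)=\sup_{z\in\cA_=}\Big(J(z)-\int\cE(\omega_T)\,\bQ(dx,d\omega)\Big).$$
\end{thm}

\begin{proof}
Immediate stopping has bounded expected energy, and hence so does any asymptotically optimal sequence. As $K$ is bounded from below near $0$, we have $\int\Theta_x\mu^N_T(B_1)^2dx\le C\cE_N$. The local masses are thus uniformly integrable under $dx\otimes\mathbb{P}$, and any limit in law $z$ satisfies $\E\int\lambda(x,[0,T])\,dx=1$. This forces $z\in\cA_=$ a.s. Theorem \ref{thm-limits} (i) and Fatou's lemma give the upper bound.

For the lower bound, let $z\in\cA_=$ have finite energy. By stationarity, $\int\omega_T(B_1)^2d\bQ<\infty$. Choose a convex increasing superlinear function $\Upsilon$, with $\Upsilon(2r)\le4\Upsilon(r)$, such that $\int\Upsilon(\omega_T(B_1)^2)\,d\bQ<\infty$. In the construction of Section \ref{sect-real} no Poisson points are added, so $\omega_T$ has the same law under $\int\tilde Q_x\,dx$ and under $\int Q_x\,dx$. The random measure $\hat\pi^N$ in the proof of Lemma \ref{lem-places} therefore satisfies
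$$\limsup_{N\to\infty}\E\int_\T\Upsilon\big(\Theta_x\hat\pi^N_T(B_1)^2\big)\,dx\le C,$$
with $C$ independent of $H$ and $T'$. By Markov's inequality, its realizations can be selected to satisfy such a bound as well. The rounding in that proof and the displacements by at most $\delta\e$ only change the constant.

Thus the squared local masses of the parked particles are uniformly integrable along a suitable diagonal sequence. The other particles form the measure $\ell^N_{T-}$, for which the same property follows from \eqref{moment} and Fatou's lemma. Since $\cE$ is continuous and is bounded by a multiple of a squared local mass, $z^N\to z$ implies $\E[\cE_N]\to\int\cE(\omega_T)\,d\bQ$.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem-est}]
We omit the superscript $N$. For $t_0\le t_1$ and $s>0$, It\^o's formula applied to $r\mapsto I^k_r\,p_{s+t_1-r}(X^k_r-x)$ gives
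\begin{equation}\label{Duhamel}
P_s\ell_{t_1}=P_{s+t_1-t_0}\ell_{t_0}+\mathsf D+\mathsf M-\mathsf S.
\end{equation}
Here $\mathsf S\ge0$ is the contribution of the stopped particles, with $\|\mathsf S\|_1=|\mu_{t_1}-\mu_{t_0}|$, and
$$
|\mathsf D|\le C\int_{t_0}^{t_1}|\nabla p_{t_1-r}|*P_s\ell_r\,dr,\qquad\mathsf M(x)=\frac1N\sum_k\int_{t_0}^{t_1}I^k_r\,\nabla p_{s+t_1-r}(X^k_r-x)\cdot dW^k_r.
$$
For bounded $u>0$ we have $|\nabla p_u|^2\le Cu^{-1-d/2}p_u$. The quadratic variation of the stochastic integral is therefore at most
$$\frac CN\int_{t_0}^{t_1}(s+t_1-r)^{-1-d/2}P_{s+t_1-r}\ell_r(x)\,dr.$$
Denote $a_p(t):=(\E\|P_s\ell_t\|_p^p)^{1/p}$, so that $a_1\le1$. By the inequalities of Burkholder--Davis--Gundy and Minkowski,
\begin{equation}\label{mart}
\big(\E\|\mathsf M\|_p^p\big)^{2/p}\le\frac C{Ns^{d/2}}\sup_ra_{p/2}(r),\qquad p=2,4.
\end{equation}
Take $t_0=t-h$ and $t_1=t-s$ in \eqref{Duhamel}. Then $\|\mathsf D\|_1\le C\sqrt h$, and \eqref{mart} with $p=2$ gives \eqref{twoblock}.

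Now take $s=\e^2$, $t_0=0$ and $t_1=t$. The variable $P_{s+t}n_0(x)$ is a sum of independent nonnegative variables bounded by $C\kappa_N$, with total mean at most $\|\rho^0\|_\infty$. Its moments are thus bounded. Using $\ell_0\le n_0$ and dropping $\mathsf S$, we obtain
$$
a_p(t)\le C+C\sup_ra_{p/2}(r)^{1/2}+C\int_0^t(t-r)^{-1/2}a_p(r)\,dr.
$$
The singular Gronwall inequality bounds $a_2$ and then $a_4$, which proves \eqref{moment}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem-places}]
Divide $\T$ into cubes of side $1/\lceil\e^{-1/2}\rceil$. For each cube, with center $c$, draw independently a sample $\omega^c$ of $\tilde Q_c$. Let $\hat\pi^N$ be the random measure whose magnification $\Theta_c\hat\pi^N$ coincides with $\omega^c$ on the magnified cube.

By stationarity, the mass of a cube divided by its volume is bounded by a constant times an average of masses of unit cubes. These ratios are thus uniformly integrable. The weak law of large numbers gives $\hat\pi^N\to dx\,\tilde\lambda(x,dt)$ in probability. Next, consider a bounded uniformly continuous function of $(x,\omega)$ which depends on $\omega$ only in a bounded window. The points $x$ within distance $O(\e)$ of the boundary of their cube have vanishing volume. The remaining points give independent bounded contributions from the different cubes, whose means are computed by stationarity. Hence $\bQ[\hat\pi^N]\to dx\,\tilde Q_x$ in probability. Fix realizations along which both convergences hold.

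If $\kappa>0$, then $\hat\pi^N$ is a finite sum of atoms of mass $\kappa\e^d$, and we set $\pi^N:=(\kappa_N/\kappa)\hat\pi^N$. If $\kappa=0$, set $a_N:=\kappa_N^{1/(d+2)}$, and divide $\T\times[0,T']$ into cells with sides of order $a_N\e$ in space and $a_N$ in time. Round the mass of each cell down to a multiple of $1/N$ and put it at a point of the cell. The total mass removed is at most $C\kappa_Na_N^{-d-1}=Ca_N$. In both cases the two convergences are preserved, by \eqref{perturb}.

Finally, let $\chi\in C_c(\R^d)$ with $\chi\ge\1_{B_1}$. Under $dx$, the nonnegative functions $\la\Theta_x\pi^N_T,\chi\ra$ converge in law, and their means $|\pi^N|\int\chi$ converge to the mean of the limit. They are therefore uniformly integrable.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BEH} E. Bayraktar, I. Ekren and X. He. Mean-field optimal stopping with endogenous quantile cutoffs. arXiv:2609.03277, 2026.

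\bibitem{Bertucci} C. Bertucci. Optimal stopping in mean field games, an obstacle problem approach. \emph{J. Math. Pures Appl.} 120, 2018.

\bibitem{Brezis} H. Br\'ezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.

\bibitem{Card} P. Cardaliaguet. The convergence problem in mean field games with a local coupling. arXiv:1610.06410, 2016.

\bibitem{CJS} P. Cardaliaguet, J. Jackson and P. E. Souganidis. Mean field control with stopping. arXiv:2603.21204, 2026.

\bibitem{CM} D. Cioranescu and F. Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.

\bibitem{Djete} M. F. Djete. Non-exchangeable mean field games with moderate interactions and common noise. arXiv:2605.14901, 2026.

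\bibitem{FGL} F. Flandoli, M. Ghio and G. Livieri. $N$-player games and mean field games of moderate interactions. arXiv:2104.03944, 2021.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, 2011.

\bibitem{GKP} N. Ghoussoub, Y.-H. Kim and A. Z. Palmer. PDE methods for optimal Skorokhod embeddings. \emph{Calc. Var. Partial Differential Equations} 58, 2019.

\bibitem{GQ} J. Gravner and J. Quastel. Internal DLA and the Stefan problem. \emph{Ann. Probab.} 28, 2000.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

\bibitem{He} X. He. On the limit theory of mean field optimal stopping with non-Markov dynamics and common noise. arXiv:2310.00407, 2023.

\bibitem{KK} I. C. Kim and Y.-H. Kim. The Stefan problem and free targets of optimal Brownian martingale transport. arXiv:2110.03831, 2021.

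\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20, 1992.

\bibitem{LS} T. Lebl\'e and S. Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.} 210, 2017.

\bibitem{Munoz} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.

\bibitem{Oel} K. Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem{TTZ} M. Talbi, N. Touzi and J. Zhang. From finite population optimal stopping to mean field optimal stopping. \emph{Ann. Appl. Probab.} 34, 2024.

\end{thebibliography}
}

\end{document}
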